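\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{{\rm diam}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Exceptional times and record times for connectivity, matching and Hamiltonicity thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,X_2,\ldots$ be independent random points having a continuous positive density on a smoothly bounded region or convex polytope $A\subset\R^d$, $d\geq2$. Join two of the first $n$ points if they are within distance $r$. The classical hitting time theorems say that for a given large $n$, as $r$ grows this graph is likely to become $k$-connected, to acquire a perfect matching and to acquire a Hamilton cycle as soon as its minimum degree allows.

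We determine when these theorems hold almost surely for {\em all} large $n$. For $k$-connectivity and for Hamilton cycles this happens if and only if $d\geq4$, and for perfect matchings if and only if $d\geq3$. The thresholds for Hamiltonicity and $2$-connectivity eventually agree for every $d\geq2$. The $k$-connectivity threshold eventually stays below the $k$-coverage threshold if and only if $d\geq4$.

We also prove strong laws for the numbers of records of the largest $k$-nearest neighbour link and of the $k$-connectivity threshold. These answer a question of Penrose.
\end{abstract}

\section{Introduction}

The {\em geometric graph} $G(\X,r)$ on a finite set $\X\subset\R^d$ has an edge between each pair of points at distance at most $r$. Take $\X$ to be a random sample $\X_n=\{X_1,\ldots,X_n\}$ from a region $A$. The least $r$ at which all degrees are at least $k$ is the {\em largest $k$-nearest neighbour link} $L_{n,k}$. The least $r$ at which the graph is $k$-connected is the {\em $k$-connectivity threshold} $M_{n,k}$; thus $M_{n,1}$ is the length of the longest edge of the minimal spanning tree. Write $H_n$ and (for $n$ even) $T_n$ for the thresholds for a Hamilton cycle and for a perfect matching.

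Plainly $M_{n,k}\geq L_{n,k}$, $T_n\geq L_{n,1}$ and $H_n\geq M_{n,2}$. The {\em hitting time theorems} for random geometric graphs state that for uniform points in a cube with $d\geq2$, each of these is an equality with probability tending to $1$. For connectivity this is due to Penrose \cite{P97,P99}, and Penrose and Yang \cite{PYfluct} extended it to smooth regions and continuous densities. For cycles and matchings see Balogh, Bollob\'as, Krivelevich, M\"uller and Walters \cite{BBKMW} and M\"uller, P\'erez-Gim\'enez and Wormald \cite{MPW}. Ignasiak and Lichev \cite{IL} give high-probability versions in which $r$ is fixed and points are added.

Here we ask whether the equalities hold {\em from some time onwards} along a single growing sample. The known strong laws \cite{RGG,PYpoly} give $M_{n,k}/L_{n,k}\to1$ almost surely, which does not decide this. Nor does a direct use of the Borel--Cantelli lemma, since $\Pr[M_{n,k}\neq L_{n,k}]$ decays only as a power of $\ln n$. We show in Theorems \ref{t:conn} and \ref{t:ham} that the answer depends on the dimension, and differently for the three properties. Almost surely,
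\begin{equation}\label{e:main}
\begin{aligned}
M_{n,k}&=L_{n,k} &&\text{for all large } n &&\text{if and only if } d\geq4;\\
T_n&=L_{n,1} &&\text{for all large even } n &&\text{if and only if } d\geq3;\\
H_n&=M_{n,2} &&\text{for all large } n &&\text{whenever } d\geq2.
\end{aligned}
\end{equation}
In Theorem \ref{t:cov} we show that $d\geq4$ is also the condition for coverage of $A$ by balls of radius $r$ eventually to imply connectivity of $G(\X_n,r)$.

Our starting point is the recent paper of Penrose \cite{Prec}, which treats the coverage threshold as a time series and shows that it has of the order of $(\ln n)^2$ records up to time $n$. That paper ends with the problem of counting the records of $L_{n,k}$, a sequence which is not monotone. It predicts the asymptotic number of downward steps, and leaves open whether the true records obey the same law. In Theorem \ref{t:rec} we confirm the prediction for $d\geq2$, and show that the true records of both $L_{n,k}$ and $M_{n,k}$ do obey it.

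The count of records also explains \eqref{e:main}. The ball around the most isolated point has probability content of order $(\ln n)/n$, so the extreme configuration is renewed after about $n/\ln n$ further points. By time $n$ we have therefore seen about $(\ln n)^2$ nearly independent trials. An obstruction of probability $(\ln n)^{-\alpha}$ has probability about $i^{-\alpha/2}$ in the $i$th trial, and should recur if and only if $\alpha\leq2$. Now a tight isolated cluster of $j$ points is rarer than an isolated point by a factor $(\ln n)^{(j-1)(d-1)}$. Connectivity is spoiled by a pair, whereas a perfect matching is spoiled only by a triple. A tight cluster cannot spoil Hamiltonicity without also spoiling $2$-connectivity.

Several ingredients have precedents. The order of the cluster probability at a fixed time was found by Alexander \cite{Alex}; see also \cite{DMP,PYclus}. Blocks of times like ours go back to work on maximal spacings \cite{Dev,Jan}. Our Hamilton cycle is built from a tessellation, following the plan of \cite{BBKMW,MPW}. Beyond these we need two things. First, we must exclude all obstructions other than tight clusters, simultaneously throughout a block. We do this with a deterministic isoperimetric statement (Proposition \ref{p:sep}), which serves for all the properties and regions considered. Second, we must decorrelate different blocks (Proposition \ref{p:rec}). The estimates there have to be correct up to constant factors, because pairs in $d=3$ and triples in $d=2$ lie exactly at $\alpha=2$.

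\section{Statement of results}

Let $d\geq2$. Let $A\subset\R^d$ be compact, connected and equal to the closure of its non-empty interior. We assume that either $A$ is a convex polytope, or $A$ is {\em smooth}, meaning that near each boundary point it coincides, after a rotation, with the epigraph of a $C^1$ function. Let $X_1,X_2,\ldots$ be independent with common law $\mu$, supported by $A$ and having a density $f$ that is continuous and strictly positive on $A$. Fix $k\in\N$.

Let $B(x,r)$ be the closed Euclidean ball, $\lambda_d$ Lebesgue measure, and $\theta:=\lambda_d(B(o,1))$, where $o$ is the origin. A graph with more than $k$ vertices is $k$-connected if deleting fewer than $k$ vertices cannot disconnect it. Besides the thresholds already defined, let $R_{n,k}$ be the {\em $k$-coverage threshold}: the least $r$ such that $B(x,r)$ contains at least $k$ points of $\X_n$ for every $x\in A$. Deleting the longest edge of the minimal spanning tree of $\X_n$ leaves two trees; let $J_n$ be the number of vertices in the smaller one.

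\begin{theo}[Connectivity]\label{t:conn}
If $d\geq4$, then almost surely $M_{n,k}=L_{n,k}$ for all but finitely many $n$. If $d\in\{2,3\}$, then almost surely $M_{n,k}>L_{n,k}$ for infinitely many $n$. Moreover, almost surely
\[
\limsup_{n\to\infty}J_n=\begin{cases}3&\text{if }d=2,\\ 2&\text{if }d=3,\\ 1&\text{if }d\geq4.\end{cases}
\]
\end{theo}

\begin{theo}[Hamilton cycles and perfect matchings]\label{t:ham}
(i) Almost surely $H_n=M_{n,2}$ for all but finitely many $n$. Hence the event that $H_n=L_{n,2}$ for all large $n$ has probability $1$ if $d\geq4$, and $0$ otherwise.

(ii) If $d\geq3$, then almost surely $T_n=L_{n,1}$ for all but finitely many even $n$. If $d=2$, then almost surely $T_n>L_{n,1}$ for infinitely many even $n$.
\end{theo}

\begin{theo}[Coverage and connectivity]\label{t:cov}
If $d\geq4$, then almost surely $M_{n,k}<R_{n,k}$ for all but finitely many $n$. If $d\in\{2,3\}$, then almost surely $L_{n,k}>R_{n,k}$, and hence $M_{n,k}>R_{n,k}$, for infinitely many $n$.
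\end{theo}

We turn to records. For $n>k$ let
\[
N^L_n:=1+\sum_{m=k+2}^n\mathbf 1\Big\{L_{m,k}<\min_{k<i<m}L_{i,k}\Big\},\qquad
N^*_n:=1+\sum_{m=k+2}^n\mathbf 1\{L_{m,k}<L_{m-1,k}\}.
\]
These count the records and, in the terminology of \cite{Prec}, the pseudo-records. Define $N^M_n$ in the same way as $N^L_n$, using the sequence $(M_{m,k})$.

If $A$ is a polytope let $\Phi$ be the set of its faces, including $A$ itself. If $A$ is smooth let $\Phi:=\{A,\partial A\}$. For $\varphi\in\Phi$ let $D(\varphi)$ be its dimension, let $f_\varphi:=\inf_\varphi f$, and let $\rho_\varphi:=\lim_{r\downarrow0}r^{-d}\lambda_d(A\cap B(x,r))$ for $x$ in the relative interior of $\varphi$. Set
\begin{equation}\label{e:beta}
\beta:=\max_{\varphi\in\Phi}\frac{D(\varphi)}{d f_\varphi\rho_\varphi}.
\end{equation}
We write $g\asymp h$ if $g/h$ is bounded away from zero and infinity.

\begin{theo}[Records]\label{t:rec}
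(i) Almost surely, $N^*_n-N^L_n$ and $N^*_n-N^M_n$ are both $O(\ln n\,(\ln\ln n)^6)$.

(ii) There is a deterministic sequence $a_n\asymp(\ln n)^2$ such that $\E[N^*_n]\sim\E[N^L_n]\sim a_n$, and
\[
N^L_n\sim N^M_n\sim N^*_n\sim a_n\qquad\text{a.s.}
\]

(iii) If all $\varphi$ attaining the maximum in \eqref{e:beta} have the same dimension $j$, then $a_n\sim\frac{j}{2d}(\ln n)^2$. For the uniform distribution on $[0,1]^d$, where this condition fails, $a_n\sim\frac1d(\ln n)^2$ if $k<d$ and $a_n\sim\frac1{2d}(\ln n)^2$ if $k>d$.
\end{theo}

For smooth $A$, part (iii) gives the constant $\frac12$ when $1/f_A>(2-2/d)/f_{\partial A}$, and $\frac12(1-1/d)$ under the opposite strict inequality. These are the constants obtained for the coverage threshold in \cite[Theorem 3]{Prec}.

\section{A general lemma}

Let $(Z_t)_{t\geq0}$ be a unit rate Poisson counting process independent of $(X_i)$, and put $\Po_t:=\X_{Z_t}$. The points, marked by their arrival times, form a Poisson process on $A\times(0,\infty)$ with intensity $\mu(dx)\,dt$. For large $t$ we always write
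\[
\ell:=\ln t,\qquad t^-:=t(1-2/\ell).
\]
A {\em $t$-sample} is any set $\X$ with $\Po_{t^-}\subset\X\subset\Po_t$.

Let $t_i:=\exp(\sqrt{2i}\,)$, so that $t_i^-\leq t_{i-1}$. The $i$th {\em block} is the set of $n$ with $Z_{t_{i-1}}<n\leq Z_{t_i}$. For such $n$, both $\X_{n-1}$ and $\X_n$ are $t_i$-samples. We say that a statement about $t$ holds {\em eventually} if, almost surely, it holds at $t=t_i$ for all large $i$.

\begin{lemm}\label{l:gen}
(i) An event of probability $O(\ell^{-\alpha})$ with $\alpha>2$ eventually fails.

(ii) Let $\mathcal A$ be a measurable class of finite sets. Let $E_t$ be events such that, eventually, $E_t$ implies that every $t$-sample is in $\mathcal A$. Put $p_i:=\Pr[E_{t_i}]$. Suppose that $\sum_ip_i=\infty$, and that for a constant $C$ and all large $i<i'$,
\begin{equation}\label{e:quasi}
\Pr[E_{t_i}\cap E_{t_{i'}}]\leq Cp_i(p_{i'}+b_{i,i'}),\qquad\text{where }\ \sup_i\sum_{i'>i}b_{i,i'}<\infty.
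\end{equation}
Then almost surely $\X_n\in\mathcal A$ for infinitely many even $n$.
\end{lemm}

\begin{proof}
Part (i) is the Borel--Cantelli lemma, as $\ln t_i=\sqrt{2i}$. With Chebyshev's inequality it shows that eventually
\begin{equation}\label{e:arr}
2\leq Z_t-Z_{t^-}\leq4t/\ell.
\end{equation}
In (ii) we have $\sum_{i,i'\leq m}\Pr[E_{t_i}\cap E_{t_{i'}}]=O((\sum_{i\leq m}p_i)^2)$. By the Kochen--Stone lemma \cite{KS}, infinitely many $E_{t_i}$ occur with positive probability. By \eqref{e:arr} the conclusion therefore has positive probability. It is invariant under finite permutations of $(X_i)$, so the Hewitt--Savage zero-one law applies.
\end{proof}

\section{Preliminaries}

\subsection{Further notation and terminology}

The letters $c,C$ denote positive constants that may change from line to line and never depend on $t$, on radii or on locations. We always take $t$ to be sufficiently large. Set $v(x,r):=\mu(B(x,r))$. We ignore the null event that two inter-point distances coincide. Expectations of sums over Poisson points are computed by the Mecke formula \cite[Chapter 4]{LP}.

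For finite $\X\subset A$ we write $L(\X)$, $M(\X)$ and $R(\X)$ for its thresholds, suppressing $k$. A {\em cut} of $\X$ is a partition $(U,S,W)$ of $\X$ with $U,W$ non-empty and $|S|<k$. Its {\em width} is $\dist(U,W)$. If $|\X|>k$, then $M(\X)$ is the greatest width of a cut.

\subsection{Geometrical preliminaries}

\begin{lemm}[Balls and detours]\label{l:balls}
There are constants $r_0>0$ and $\kappa\geq1$ such that the following hold for all $x,y\in A$ and $0<r\leq s\leq r_0$.

(i) $v(x,r)\asymp r^d$ and $v(x,s)-v(x,r)\geq c(s^d-r^d)$.

(ii) If $v(x,r)\leq v(y,r)$, then $\mu(B(y,r)\setminus B(x,r))\geq c\min(\|x-y\|,r)\,r^{d-1}$.

(iii) Any two elements of $A\cap\partial B(x,r)$ are joined by a path in $A$ whose distance from $x$ stays in $[r/\kappa,\kappa r]$.
\end{lemm}

\begin{proof}
Near its boundary $A$ is locally the epigraph of a Lipschitz function. By compactness, for each $x\in A$ there is a spherical cap of fixed size such that $x+su\in A$ for all unit vectors $u$ in the cap and all $s\in[0,2r_0]$. This gives (i).

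For (ii) it suffices to bound the measure of the symmetric difference of the two balls, and we may assume $0<a:=\|y-x\|\leq2r$. Put $e:=(y-x)/a$ and $g(s):=\|x+su-y\|^2-r^2$, so that $g(r)=2ar(a/(2r)-e\cdot u)$. For a small constant $c'\leq1$, at least half of the vectors $u$ in the cap satisfy $|g(r)|\geq2c'ar$. Since $|g'|\leq8r$ on $[0,2r]$, for these $u$ the sign of $g(s)$ is constant on $|s-r|<c'a/4$. So $x+su$ lies in the symmetric difference for all $s$ in one half of this interval. Now integrate in polar coordinates.

In a half-space, two locations at comparable distances from $x$ can be moved towards $x$ onto a common sphere. They can then be joined within that sphere, whose intersection with the half-space is connected as $d\geq2$. Since $A$ is uniformly locally bi-Lipschitz equivalent to a half-space, (iii) follows.
\end{proof}

\begin{lemm}[Local cones]\label{l:cone}
There is $c_0>0$ with the following property. Given $K_1,\delta>0$, there is $K_2$ such that for all small $r$ and all $x\in A$ we can find $z\in A\cap B(x,K_2r)$ and a closed convex cone $\cK$, containing a ball of radius $c_0$ centred on a unit vector, for which $D:=\cK\cap B(o,r)$ satisfies
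\[
(A\cap B(x,K_1r))+D\subset A,\qquad\lambda_d(A\cap B(z,r))\leq(1+\delta)\lambda_d(D).
\]
\end{lemm}

\begin{proof}
If $B(x,(K_1+1)r)\subset A$, take $z=x$ and $\cK=\R^d$. Suppose not. If $A$ is smooth, let $z$ be a point of $\partial A$ nearest to $x$, and let $\cK$ be a circular cone about the inward normal at $z$ with half-angle a little less than $\pi/2$. Both properties follow from uniform continuity of the normal.

If $A$ is a polytope, consider the facets whose hyperplanes pass within distance $(K_1+1)r$ of $x$. By compactness, for small $r$ they have a common point. By Hoffman's bound \cite{Hof} (the distance to the solution set of a consistent system of linear inequalities is at most a constant times the largest violation), they have a common point $z$ with $\|z-x\|\leq K_2r$. Let $z+\cK$ be the intersection of the half-spaces containing $A$ that these facets bound. Then $A\subset z+\cK$, and no other facet hyperplane meets $B(x,(K_1+1)r)$. This gives both properties. Only finitely many cones arise, each with non-empty interior.
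\end{proof}

\begin{lemm}[Sums of sets]\label{l:sum}
Let $0<\eps\leq1$. If $D\subset B(o,r)$ is compact and convex, and $F$ is compact with $\diam(F)\geq\eps r$, then $\lambda_d(F+D)\geq\lambda_d(F)+(1+\eps/4)\lambda_d(D)$.
\end{lemm}

\begin{proof}
Take $x,y\in F$ with $\|x-y\|\geq\eps r$. Chords of $D$ parallel to $x-y$ have length at most $2r$, so by Fubini's theorem $\lambda_d(\{x,y\}+D)\geq(1+\eps/2)\lambda_d(D)$. This suffices if $\lambda_d(F)\leq\eps\lambda_d(D)/4$. Otherwise use the Brunn--Minkowski inequality, which for $d\geq2$ yields
\[
\lambda_d(F+D)\geq\lambda_d(F)+\lambda_d(D)+\lambda_d(F)^{1/d}\lambda_d(D)^{1-1/d}.\qedhere
\]
\end{proof}

\subsection{Probabilistic preliminaries}

We measure radii through the approximate mean number of vertices of degree less than $k$. Define
\[
w(x):=w_{t,r}(x):=\ell^{k-1}e^{-tv(x,r)},\qquad\Lambda(t,r):=t\int_Aw\,d\mu.
\]
Call $r$ {\em admissible} if $\ell^{-d-1}\leq\Lambda(t,r)\leq\ell$. By Lemma \ref{l:balls}(i), for each $\lambda$ in this range there is a unique radius $r(t,\lambda)$ at which $\Lambda=\lambda$. By the same lemma, admissible radii satisfy $tr^d\asymp\ell$, and the ratio of any two of them tends to $1$ as $t\to\infty$.

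Let $r$ be admissible. Changing $x$ or $r$ by $O(r/\ell)$, or replacing $t$ by $t^-$, changes $tv(x,r)$ by $O(1)$ and hence $w(x)$ by a bounded factor. We use this without further comment. Let $\cN$ be a maximal $(r/\ell)$-separated subset of $A$. Since $tv(z,r/\ell)\asymp\ell^{1-d}$,
\begin{equation}\label{e:net}
\sum_{z\in\cN}w(z)\asymp\ell^{d-1}\Lambda(t,r).
\end{equation}
Call a point of $\Po_t$ {\em $r$-lonely} if fewer than $k$ other points of $\Po_{t^-}$ lie within distance $r$ of it. If a $t$-sample $\X$ has $L(\X)>r$, then any point attaining $L(\X)$ is $r$-lonely.

\begin{lemm}[Tail bounds]\label{l:tails}
Let $r$ be admissible and let $\lambda:=\Lambda(t,r)$.

(i) The mean number of $r$-lonely points that lie in a Borel set $F$ and arrive after time $s\leq t$ is at most $C(t-s)\int_Fw\,d\mu$. In particular, an $r$-lonely point exists with probability at most $C\lambda$.

(ii) $\Pr[R(\Po_{t^-})>r]\leq C\lambda\ell^{d-1}$.

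(iii) $\Pr[R(\Po_t)\leq r]\leq\exp(-c\lambda\ell^{d-1})$.

(iv) $\Pr[L(\X)\leq r\text{ for some $t$-sample }\X]\leq\exp(-c\lambda)$.
\end{lemm}

\begin{proof}
Part (i) follows from the Mecke formula. If $R(\Po_{t^-})>r$, then some ball $B(z,r-r/\ell)$ with $z\in\cN$ contains fewer than $k$ points of $\Po_{t^-}$. So (ii) follows from \eqref{e:net}.

For (iii), let $E_z$ be the event that $B(z,r)$ contains fewer than $k$ points of $\Po_t$. It implies $R(\Po_t)>r$, and $\Pr[E_z]\geq cw(z)$. Partition $\R^d$ into cubes of side $3r$. For $z,z'\in\cN$ in the same cube, Lemma \ref{l:balls}(ii) and independence over disjoint sets give
\[
\Pr[E_z\cap E_{z'}]\leq C(\Pr[E_z]+\Pr[E_{z'}])\exp(-c\ell\|z-z'\|/r).
\]
Hence the number $\xi$ of events $E_z$ occurring in a given cube satisfies $\E[\xi^2]\leq C\E[\xi]$, and so $\Pr[\xi>0]\geq c\E[\xi]$. The cubes fall into $2^d$ classes within each of which these counts are independent. Using the class of greatest total mean, we find that the probability that no $E_z$ occurs is at most $\exp(-c\sum_z\Pr[E_z])$. Now apply \eqref{e:net}.

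For (iv), repeat this argument with $E_z$ the event that $B(z,r+r/\ell)$ contains at most $k$ points of $\Po_t$ and $B(z,r/\ell)$ contains a point of $\Po_{t^-}$. This event has probability at least $c\ell^{1-d}w(z)$, and it implies $L(\X)>r$ for every $t$-sample.
\end{proof}

Set $r_t:=r(t,(\ln\ell)^2)$ and $\bar r_t:=r(t,\ell^{-3})$. By Lemma \ref{l:tails}, with probability $1-O(\ell^{-3})$, and therefore eventually,
\begin{equation}\label{e:window}
r_t<L(\X)\leq\bar r_t\qquad\text{for every $t$-sample }\X.
\end{equation}

\section{The structure of separated sets}\label{s:sep}

Throughout this section $r:=r_t$. We fix a small $\eps\in(0,1/4]$, subject only to conditions in the proofs of Lemmas \ref{l:two} and \ref{l:clus} that depend on $A$ and $f$ alone. Put $\delta:=\eps/20$, so that $(1+\delta)^4<1+\eps/4$. Choose $\eta\in(0,\eps/4]$ so small that
\[
\tau:=1-\eta(5+1/c_0)\geq(1+\delta)^{-1/d}.
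\]
Partition $\R^d$ into half-open cubes of diameter $\eta r$, and call their non-empty intersections with $A$ {\em cells}. Let $\Delta=\Delta(\eta,d)$ bound the number of cells within distance $r$ of any cell. A cell is {\em full} if it contains at least $m_0:=2\Delta+2k+4$ points of $\Po_{t^-}$. Let $\cV$ be the union of the cells that are not full.

For a constant $K\geq21$, to be fixed in the proof of Proposition \ref{p:sep}, define the event
\[
\cG_t:=\{\mu(\cV\cap B(z,Kr))\leq(1+\delta)v(z,r)\ \text{ for all }z\in A\}.
\]
It depends only on $\Po_{t^-}$.

\begin{lemm}\label{l:good}
For any fixed $K$ we have $\Pr[\cG_t^c]\leq t^{-c}$. Hence $\cG_t$ holds eventually.
\end{lemm}

\begin{proof}
If $\cG_t$ fails, then for some $z\in\cN$ there is a family of non-full cells meeting $B(z,(K+1)r)$ whose union has measure at least $(1+\delta/2)v(z,r)$. For each $z$ there are $O(1)$ possible families, and such a union contains $O(1)$ points of $\Po_{t^-}$. So the probability for a given $z$ is at most $\ell^C\exp(-t^-(1+\delta/2)v(z,r))\leq t^{-c}w(z)$. Sum over $z$ using \eqref{e:net}.
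\end{proof}

\begin{lemm}[Two nearby holes cannot occur]\label{l:two}
Suppose $\cG_t$ occurs, and $x,y\in A$ satisfy $r/4\leq\|x-y\|\leq20r$. Then there is a full cell contained in
\[
F_\eps:=\big(B(x,(1-\eps)r)\cup B(y,(1-\eps)r)\big)\setminus\big(B(x,\eps r)\cup B(y,\eps r)\big).
\]
\end{lemm}

\begin{proof}
Assume $v(x,r)\leq v(y,r)$. Every cell meeting $F_{2\eps}$ lies in $F_\eps$, so if the claim fails then $A\cap F_{2\eps}\subset\cV$. By Lemma \ref{l:balls}(ii), $\mu(F_{2\eps})\geq v(x,r)+(c-C\eps)r^d$. For small $\eps$ this exceeds $(1+\delta)v(x,r)$, contradicting $\cG_t$.
\end{proof}

Call a set {\em scattered} if it is a finite union of sets of diameter at most $\eps r$, its {\em islands}, at mutual distances greater than $10r$.

\begin{prop}[Separation]\label{p:sep}
The constant $K$ can be chosen so that the following holds on $\cG_t$. Let $U,W\subset A$ be non-empty compact sets with $\dist(U,W)\geq(1-2\eta)r$, such that every full cell meets $U\cup W$. Then $U$ or $W$ is scattered.
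\end{prop}

\begin{proof}
By hypothesis,
\begin{equation}\label{e:inV}
\{y\in A:\dist(y,U\cup W)>\eta r\}\subset\cV.
\end{equation}

{\em Step 1: one of the sets lies in well separated balls of radius $O(r)$.} Let $\Sigma:=\{z\in A:\dist(z,U)=r/2\}$. For $z\in\Sigma$, \eqref{e:inV} gives $A\cap B(z,r/4)\subset\cV$. By $\cG_t$ and Lemma \ref{l:balls}(i) there is an integer $\nu$, independent of $K$, such that for each $z\in A$ every $r$-separated subset of $\Sigma\cap B(z,(K-1)r)$ has at most $\nu$ elements.

Put $b:=\kappa+12$ and $K_1:=b^{3\nu+4}$, take $K_2$ from Lemma \ref{l:cone}, and set $K:=K_1+K_2+1$. For $z\in\Sigma$ consider the annuli $\{y:b^{3q-1}r\leq\|y-z\|\leq b^{3q+1}r\}$, $1\leq q\leq\nu+1$. They are more than $r$ apart, so one of them misses $\Sigma$. Let $s(z):=b^{3q}r$ for such a $q$.

Choose $z_1,z_2,\ldots$ in turn, with $z_i$ maximising $s(\cdot)$ over $\Sigma\setminus\bigcup_{h<i}B(z_h,s_h/b)$, where $s_h:=s(z_h)$. For $h<i$ we have $s_i\leq s_h$ and $\|z_h-z_i\|>bs_h$. Thus the procedure terminates, the balls $B_i:=B(z_i,s_i)$ are more than $10r$ apart, and their interiors cover $\Sigma$.

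Take a path in $A$ between two locations outside $\bigcup_iB_i$. For each $i$ in turn, replace the portion between its first and last visits to $B_i$ by a detour from Lemma \ref{l:balls}(iii). The detours avoid $\Sigma$, and hence so does the final path. Therefore $\dist(\cdot,U)-r/2$ has constant sign on $A\setminus\bigcup_iB_i$. It is negative on $U$ and positive on $W$, so one of these sets lies in $\bigcup_iB_i$. We may relabel so that this set is $U$.

{\em Step 2: the pieces are small.} Let $U_i:=U\cap B_i$, and suppose that $\diam(U_i)>\eps r$. Apply Lemma \ref{l:cone} at $x=z_i$ to obtain $z$, $\cK$ and $D$. Choose $u$ with $B(u,\eta r)\subset\cK$ and $\|u\|=\eta r/c_0$, and let $F:=U_i+B(o,\eta r)$. Then
\[
F+u+\tau D\subset U_i+(1-4\eta)D\subset A\cap B(z,Kr).
\]
This set is at distance at least $2\eta r$ from $W$ and from $U\setminus U_i$. By \eqref{e:inV}, its part outside $F$ lies in $\cV$. By Lemma \ref{l:sum} that part has volume at least $(1+\eps/4)\tau^d\lambda_d(D)$. For large $t$ the density varies by a factor of at most $1+\delta$ on $A\cap B(z,Kr)$, so $\cG_t$ gives
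\[
(1+\eps/4)\tau^d\lambda_d(D)\leq(1+\delta)^2\lambda_d(A\cap B(z,r))\leq(1+\delta)^3\lambda_d(D).
\]
This contradicts the choice of $\delta$ and $\eta$.
\end{proof}

A {\em cluster} is a non-empty set $U\subset\Po_t$ of diameter at most $\eps r$, such that fewer than $k$ points of $\Po_{t^-}\setminus U$ lie within distance $r$ of $U$. It is a {\em $j$-cluster} if $|U|\geq j$.

\begin{lemm}\label{l:cut}
Suppose $\cG_t$ occurs and $\X$ is a $t$-sample. Then $M(\X)\leq2r$. If $M(\X)>r$, there is a cut $(U,S,W)$ of width $M(\X)$ in which $U$ is a cluster. If also $M(\X)>L(\X)$, then $|U|\geq2$.
\end{lemm}

\begin{proof}
Full cells exist by Lemma \ref{l:two}, so $|\X|>k$. Suppose $M(\X)>r$ and take a cut $(U,S,W)$ of that width. Each full cell meets $U\cup W$, so by Proposition \ref{p:sep} we may assume $U$ is scattered. Move all its islands but one into $W$. The new cut has width at least $\min(M(\X),10r)$, and $U$ is now a cluster.

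Let $x\in U$. If $M(\X)>2r$, then $B(x,2r)\setminus B(x,\eps r)$ contains fewer than $k$ points of $\X$. This contradicts Lemma \ref{l:two}, applied with $\|y-x\|=r/2$. So $M(\X)\leq2r$, and the new cut has width $M(\X)$. If $U=\{x\}$, then the $k$th nearest neighbour of $x$ is at distance at least $M(\X)$, so $L(\X)=M(\X)$.
\end{proof}

\begin{lemm}\label{l:clus}
Let $j\geq2$. The probability that there is a $j$-cluster is $O(\ell^{-(j-1)(d-1)}(\ln\ell)^2)$. The probability that there are a $j$-cluster and a $2$-cluster more than $5r$ apart is $O(\ell^{-j(d-1)}(\ln\ell)^4)$.
\end{lemm}

\begin{proof}
Let $x,y$ realise the diameter $a\leq\eps r$ of a $j$-cluster, with $v(x,r)\leq v(y,r)$. Then $B(x,a)$ contains at least $j-2$ further points of $\Po_t$, while $(B(x,r)\cup B(y,r))\setminus B(x,a)$ contains fewer than $k$ points of $\Po_{t^-}$. By Lemma \ref{l:balls}(ii) the latter set has measure at least $v(x,r)+car^{d-1}-Ca^d$. As $d\geq2$ and $\eps$ is small, the last term can be absorbed into the second. So the mean number of such pairs $(x,y)$ is at most
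\[
Ct\int_Aw(x)\,\mu(dx)\int_0^\infty e^{-c\ell a/r}(ta^d)^{j-2}\,ta^{d-1}\,da\leq C\Lambda(t,r)\big(t(r/\ell)^d\big)^{j-1}.
\]
This is the first bound. For clusters more than $5r$ apart the conditions involve disjoint sets, so the Mecke formula gives the product of two such bounds.
\end{proof}

\section{Recurrence of rare configurations}\label{s:rec}

Fix $j\in\{1,2,3\}$ and a small constant $\lambda_0>0$. Define a radius $\sigma=\sigma_t$ and an exponent $\alpha$ by
\[
\begin{array}{lll}
\sigma:=r(t,\lambda_0\ell^{1-d}),&\alpha:=d-1,&\text{if }j=1;\\[2pt]
\sigma:=r(t,\lambda_0),&\alpha:=(j-1)(d-1),&\text{if }j\geq2.
\end{array}
\]
Then $r_t<\sigma\leq2r_t$. Call $x\in\Po_t$ a {\em seed} at time $t$ if the following hold.
\begin{itemize}
\item The ball $B(x,\sigma+\sigma/\ell)$ contains exactly $j+k-1$ points of $\Po_t$, counting $x$.
\item These all lie in $B(x,\sigma/2)$, and they all arrive during $(t/2,t^-]$.
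\item Exactly $j$ of them lie in $B(x,\sigma/\ell)$. These form the {\em core} of the seed.
\end{itemize}
If $j=1$, a {\em defect} is a location $y\in A$ with fewer than $k$ points of $\Po_{t^-}$ in $B(y,\sigma)$. If $j\geq2$, a defect is a $\sigma$-lonely point. By Lemma \ref{l:tails}(i) and (ii) we can choose $\lambda_0$ so that defects exist with probability at most $1/2$. Let $E_t$ be the event that there is a seed $x$ with no defect outside $B(x,3\sigma)$.

\begin{lemm}\label{l:seed}
Suppose $E_t\cap\cG_t$ occurs and $\X$ is a $t$-sample. If $j=1$ then $R(\X)\leq\sigma<L(\X)$. If $j\geq2$ then $L(\X)\leq\sigma<M(\X)$.
\end{lemm}

\begin{proof}
Let $x$ be a seed as in $E_t$, and let $y\in A\cap B(x,3\sigma)$. If $\|y-x\|\leq\sigma/2$, then $B(y,\sigma)$ contains all $j+k-1$ points of the seed. Otherwise Lemma \ref{l:two} shows that $B(y,\sigma)$ contains at least $m_0-(k+2)\geq k+1$ points of $\Po_{t^-}$. In either case $y$ is not a defect. So there are no defects at all, which gives the two upper bounds by $\sigma$. The core has exactly $k-1$ neighbours outside itself in $G(\X,\sigma)$, and $|\X|\geq m_0>j+k-1$. This gives the two strict inequalities.
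\end{proof}

\begin{prop}\label{p:rec}
We have $\Pr[E_t]\asymp\ell^{-\alpha}$, and \eqref{e:quasi} holds. Thus the probabilistic hypotheses of Lemma \ref{l:gen}(ii) are satisfied if $\alpha\leq2$.
\end{prop}

\begin{proof}
Let $\xi_t$ be the number of seeds, and $\xi'_t$ the number of seeds $x$ with no defect outside $B(x,3\sigma)$. By the Mecke formula,
\[
\E[\xi_t]\asymp\ell^{-(j-1)(d-1)}\Lambda(t,\sigma)\asymp\ell^{-\alpha}.
\]
The defects outside $B(x,3\sigma)$ are determined by the points outside $B(x,2\sigma)$. Hence $\E[\xi'_t]\geq\E[\xi_t]/2$.

Next we count ordered pairs of seeds. At most $(j+k-1)\xi_t$ pairs are within distance $\sigma$, and pairs more than $3\sigma$ apart contribute at most $(\E[\xi_t])^2$ to the mean. For $\sigma<\|x-y\|\leq3\sigma$, Lemma \ref{l:balls}(ii) shows that points at $x$ and $y$ are both seeds with probability at most $t^{-c}(w_{t,\sigma}(x)+w_{t,\sigma}(y))$. These pairs therefore contribute $O(t^{-c})$. Thus $\E[\xi_t^2]=O(\ell^{-\alpha})$, and the first claim follows from
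\[
(\E[\xi_t'])^2/\E[\xi_t^2]\leq\Pr[E_t]\leq\E[\xi_t].
\]

Now let $t=t_i$ and $u=t_{i'}$, with $i<i'$. We bound $\Pr[\xi_t>0,\xi_u>0]$.

Suppose first that $t\leq u/\ln u$. Delete all points arriving by time $t$. A seed at time $u$ is still a seed after this deletion. Since $t\sigma_u^d=O(1)$, the deletion multiplies the mean number of seeds at time $u$ by a bounded factor. The remaining process is independent of $\xi_t$, so $\Pr[\xi_t>0,\xi_u>0]\leq Cp_ip_{i'}$.

Suppose instead that $t>u/\ln u$, so that $\ln u\asymp\ell$ and $(\sigma_t/\sigma_u)^d\asymp u/t$. Consider a seed $x$ at time $t$ and a seed $y$ at time $u$. The mean number of such pairs with $\|x-y\|>2(\sigma_t+\sigma_u)$ is at most $\E[\xi_t]\E[\xi_u]$. For the other pairs, condition on the process up to time $t$. Given $x$, cover $A\cap B(x,2(\sigma_t+\sigma_u))$ by $O(u/t)$ balls of radius $\sigma_u/2$ centred in $A$. If $y$ exists, then one of these balls receives at most $j+k-1$ points during $(t,u]$. This has conditional probability at most
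\[
b_{i,i'}:=C(u/t)\exp(-c(1-t/u)\ell).
\]
Hence the inequality in \eqref{e:quasi} holds, with $b_{i,i'}:=0$ in the first case.

If $u\leq2t$, then $1-t/u\geq\frac12\ln(u/t)\geq(i'-i)/(3\ell)$, so $b_{i,i'}\leq Ce^{-c(i'-i)}$. There are $O(\ell\ln\ell)$ indices $i'$ with $2t<u<t\ln u$, and for these $b_{i,i'}\leq C\ell e^{-c\ell}$. So $\sum_{i'}b_{i,i'}$ is bounded.
\end{proof}

\section{Proof of Theorems \ref{t:conn}, \ref{t:ham} and \ref{t:cov}}

In this section $r:=r_t$. We assume that $\cG_t$ and \eqref{e:window} hold, as they do eventually, and $\X$ denotes a $t$-sample. Thus $r<L(\X)\leq M(\X)\leq2r$.

\begin{proof}[Proof of Theorem \ref{t:conn}]
If $d\geq4$, then by Lemmas \ref{l:clus} and \ref{l:gen}(i) there is eventually no $2$-cluster. By Lemma \ref{l:cut}, $M(\X)=L(\X)$ for every $t$-sample. If $d\leq3$, take $j=2$ in Section \ref{s:rec}, so that $\alpha=d-1\leq2$. By Proposition \ref{p:rec} and Lemmas \ref{l:seed} and \ref{l:gen}(ii), $M_{n,k}>L_{n,k}$ infinitely often.

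For the last assertion let $k=1$, and let $j$ be the largest integer with $(j-1)(d-1)\leq2$. This is the claimed value of $\limsup J_n$. Up to the order of its sides, the only cut of width $M(\X)$ is the one obtained by deleting the longest edge of the minimal spanning tree. By Lemma \ref{l:cut}, one side $U$ of this cut is a cluster. By Lemma \ref{l:clus} there is eventually no $(j+1)$-cluster, so $\limsup J_n\leq j$.

It remains to show that $J_n=j$ infinitely often when $j\geq2$. As $j(d-1)>2$, by Lemma \ref{l:clus} we may assume that no $j$-cluster is more than $5r$ from a $2$-cluster. Suppose $E_t$ occurs, and let $U'$ be the core of the seed, which is a $j$-cluster. Since $L(\X)\leq\sigma<M(\X)$, the set $U$ is a $2$-cluster, and both $U$ and $U'$ are components of $G(\X,\sigma)$. If they were distinct, Lemma \ref{l:two} would force them to be more than $20r$ apart, which we have excluded. So $U=U'$ has $j$ elements, and Lemma \ref{l:gen}(ii) completes the proof.
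\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ham}]
We take $k=2$ for part (i) and $k=1$ for part (ii). Call two cells {\em close} if they are at distance at most $(1-2\eta)r$. Each location in one is then within distance $r$ of each location in the other. Consider the graph on the full cells in which close cells are adjacent.

We claim that it has a component $\Gamma$ whose union has diameter greater than $\eps r$. Suppose not. By Lemma \ref{l:two} we can find locations $x,y$ in full cells with $\eps r<\|x-y\|\leq2r$. Their cells are in different components, so $\|x-y\|>r/4$. Lemma \ref{l:two} now provides a full cell that is close to one of these two cells but lies outside $B(x,\eps r)\cup B(y,\eps r)$. This is a contradiction.

Let $W$ be the closure of the union of the cells of $\Gamma$, and let
\[
U:=\{x\in A:\dist(x,W)\geq(1-2\eta)r\}.
\]
Every full cell outside $\Gamma$ lies in $U$. The set $W$ is not scattered, since its diameter exceeds $\eps r$ and it is connected by steps of length at most $r$. By Proposition \ref{p:sep}, $U$ is empty or scattered. Call the non-empty intersections of $\X$ with its islands {\em remote groups}. Each of these is a clique in $G(\X,r)$. Every other point of $\X$ lies in a cell close to some cell of $\Gamma$.

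(i) We find a Hamilton cycle in the $2$-connected graph $G(\X,M(\X))$. For each remote group $V$ there is a path whose interior vertices are exactly those of $V$ and whose ends are distinct. If $|V|=1$ this holds because degrees are at least $2$. Otherwise Menger's theorem gives two disjoint edges leaving the clique $V$. The ends are within distance $2r$ of $V$. Hence they are not in $U$, the paths for different groups are disjoint, and together they use at most two points of any cell of $\Gamma$. {\em Attach} each end to a cell of $\Gamma$ close to its own cell.

For each cell outside $\Gamma$ that contains points of $\X$ not yet used, arrange those points in a path, and attach both ends of it to one close cell of $\Gamma$.

Form a multigraph on the cells of $\Gamma$ with one edge or loop for each of these paths, joining the cells to which its ends are attached. Add each edge of a spanning tree of $\Gamma$ either once or twice, working inwards from the leaves, so that all degrees become even. The resulting multigraph is connected, and its degrees are at most $4\Delta+2$. It has an Euler circuit, which visits each cell at least once and at most $2\Delta+1$ times.

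Each cell of $\Gamma$ has at least $m_0-2$ unused points, so we can split them into non-empty sets, one for each visit. Follow the circuit, running through the assigned set at each visit to a cell, and along the corresponding path at each edge that represents one. This is a Hamilton cycle. Hence $H_n=M_{n,2}$ for all large $n$, and the rest of (i) follows from Theorem \ref{t:conn}.

(ii) Let $d\geq3$ and let $|\X|$ be even. By Lemma \ref{l:clus} we may assume there is no $3$-cluster. Then each remote group $V$ of odd size has an edge leaving it in $G(\X,L(\X))$. Indeed, if $|V|=1$ this is because no vertex is isolated, and otherwise it is because $V$ is not a cluster. Use one such edge for each odd group, and pair the other points of the remote groups within their groups. The construction in (i), with no remote groups, gives a cycle in $G(\X,r)$ through all points still unmatched. Their number is even, so alternate edges of the cycle complete a perfect matching.

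Let $d=2$, and take $j=3$ in Section \ref{s:rec}, so that $\alpha=2$. On $E_t$ we have $2\sigma/\ell<r<L(\X)\leq\sigma$. The core is therefore a component of $G(\X,L(\X))$ with three vertices, and this graph has no perfect matching. Apply Proposition \ref{p:rec} and Lemma \ref{l:gen}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cov}]
Let $d\geq4$ and $s:=r(t,\ell^{-5/2})$. By Lemma \ref{l:tails}(i) and (iii), with probability $1-O(\ell^{-5/2})$ every $t$-sample satisfies $L(\X)\leq s<R(\Po_t)\leq R(\X)$. Now use Lemma \ref{l:gen}(i) and Theorem \ref{t:conn}. If $d\leq3$, take $j=1$ in Section \ref{s:rec}, and use Proposition \ref{p:rec} with Lemmas \ref{l:seed} and \ref{l:gen}(ii).
\end{proof}

\section{Records: proof of Theorem \ref{t:rec}}

Write $L_n:=L_{n,k}$ and $M_n:=M_{n,k}$. A sequence has a {\em descent} at $n$ if its $n$th term is strictly less than the previous one.

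\begin{proof}[Proof of Theorem \ref{t:rec}(i)]
Let $n$ lie in block $i$, with $i$ large, and let $t=t_i$. Suppose $(L_n)$ has a descent at $n$ that is not a record. Then $L_m<L_{n-1}\leq\bar r_t$ for some $m<n-1$. As $\bar r_t\to0$, the index $m$ is also large. Let it lie in block $i'$, and put $s:=t_{i'}\leq t$.

By \eqref{e:window}, $r_s<\bar r_t$, which implies $s\geq ct$. By Lemma \ref{l:balls}(i),
\[
(\ln\ln s)^2\geq\Lambda(s,\bar r_t)\geq c\,e^{c(1-s/t)\ell}\Lambda(t,\bar r_t)=c\,e^{c(1-s/t)\ell}\ell^{-3}.
\]
Hence $s^-\geq t':=t(1-C_1(\ln\ell)/\ell)$ for a constant $C_1$. The distance from a given point to its $k$th nearest neighbour cannot increase with time. So a point attaining $L_{n-1}$ does not belong to $\X_m\supset\Po_{s^-}$. It is thus an $r_t$-lonely point that arrived after time $t'$.

Call block $i$ {\em irregular} if there is an $r_t$-lonely point arriving after time $t'$, or a $2$-cluster. By Lemmas \ref{l:tails}(i) and \ref{l:clus}, this has probability $O((\ln\ell)^3/\ell)=O(i^{-1/2}(\ln i)^3)$. The sum of $i^{-1/2}(\ln i)^{-5}$ over irregular blocks therefore has finite mean. By Kronecker's lemma, almost surely $O(i^{1/2}(\ln i)^5)$ of the first $i$ blocks are irregular.

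In a regular block of large index, every descent of $(L_n)$ is a record. Also $M_{n-1}=L_{n-1}$ and $M_n=L_n$ there, by Lemma \ref{l:cut}. Since $M_m\geq L_m$ for all $m$, the three counts $N^*$, $N^L$ and $N^M$ increase at exactly the same times in such a block.

It remains to bound the number of descents in one block. Condition on the counting process $Z$ and on $\Po_{t^-}$, and suppose that $\cG_t$ and \eqref{e:arr} hold. If $L_{n-1}>r_t$, then a descent of $(L_n)$ at $n$ requires $X_n$ to lie within distance $2r_t$ of a given point attaining $L_{n-1}$. A descent of $(M_n)$ requires it to lie within distance $2r_t$ of the cluster supplied by Lemma \ref{l:cut} for $\X_{n-1}$. Given the past, these events have probability $O(\ell/t)$. So the number of such descents in the block is dominated by a binomial variable of bounded mean. The probability that it exceeds $\ln i$ is summable in $i$.

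Finally, the block containing $n$ has index $i\sim\frac12(\ln n)^2$ almost surely, and (i) follows.
\end{proof}

Let $x_n$ be the lexicographically first point attaining $L_n$. Set
\[
Y_n:=v(x_n,L_n),\qquad\zeta_n:=nY_n/\ln n,\qquad a_n:=\sum_{m=k+1}^{n-1}\E[Y_m].
\]

\begin{proof}[Proof of Theorem \ref{t:rec}(ii)]
Given $X_1$, the variables $v(X_1,\|X_m-X_1\|)$, $m\geq2$, are independent and uniform on $[0,1]$. Hence $\Pr[Y_n>y]\leq kn^k(1-y)^{n-k}$, and every moment of $\zeta_n$ is bounded in $n$. By \eqref{e:window}, $\liminf\zeta_n\geq c$ almost surely. With Fatou's lemma this gives $a_n\asymp(\ln n)^2$.

Let $I_n$ be the indicator that $\|X_n-x_{n-1}\|<L_{n-1}$. A descent at $n$ implies $I_n=1$. Conversely, $I_n=1$ implies a descent, unless $L_{n-1}$ is attained by two points or $L_n$ is attained by $X_n$. Two points attaining $L_{n-1}$ would be at distance $L_{n-1}$ from each other, which Lemma \ref{l:two} rules out for large $n$. At most two points attain $L_n$, so by symmetry $X_n$ does so with probability at most $2/n$. By Kronecker's lemma, almost surely $N^*_n=\sum_{m\leq n}I_m+o((\ln n)^2)$.

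As in \cite[Lemma 1]{Prec}, the variables $I_m-Y_{m-1}$ are martingale differences with variance $O((\ln m)/m)$. Thus $\sum_m(I_m-Y_{m-1})/(\ln m)^2$ converges almost surely, and
\begin{equation}\label{e:comp}
N^*_n=\sum_{m<n}Y_m+o((\ln n)^2)\qquad\text{a.s.}
\end{equation}

Let $m\leq n/(\ln n)^3$, and let $Y_n'$ be the analogue of $Y_n$ for the sample $\{X_{m+1},\ldots,X_n\}$. It is independent of $Y_m$. Insert $X_1,\ldots,X_m$ into this sample one at a time. The extreme ball changes only if the new point falls in it or attains the new largest link, and this has probability $O((\ln n)/n)$. So $\Pr[Y_n\neq Y_n']=O((\ln n)^{-2})$, and H\"older's inequality gives ${\rm Cov}(\zeta_m,\zeta_n)=O(1/\ln n)$. Bounding the other covariances by a constant, we obtain
\[
{\rm Var}\Big(\sum_{m<n}Y_m\Big)=O((\ln n)^3\ln\ln n).
\]
By Chebyshev's inequality and the Borel--Cantelli lemma, $\sum_{m<n}Y_m\sim a_n$ almost surely along $n=\lceil e^{q^2}\rceil$, $q\in\N$. Successive values of $a_n$ along this subsequence have ratio tending to $1$, so by monotonicity the same holds along all $n$.

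With \eqref{e:comp} and part (i), this proves the almost sure statements. Those for the means follow from Fatou's lemma and the bounds $\E[N^L_n]\leq\E[N^*_n]\leq1+a_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rec}(iii)]
Let $r:=r_t$. We claim that $a_n\sim\frac\gamma2(\ln n)^2$ provided that, for every $\eps'>0$,
\begin{equation}\label{e:crit}
t\int_Aw(x)\,\mathbf 1\{|tv(x,r)/\ell-\gamma|>\eps'\}\,\mu(dx)\to0.
\end{equation}
Indeed, take $t=n(1+1/\ln n)$. With probability tending to $1$, $\X_n$ is a $t$-sample and \eqref{e:window} holds. Then $x_n$ is $r$-lonely and $L_n/r=1+o(1)$. By Lemma \ref{l:tails}(i) and \eqref{e:crit}, $\zeta_n\to\gamma$ in probability, and hence in mean. The claim follows on summing.

Partition $A$ into sets $A_\varphi$, $\varphi\in\Phi$, as follows. Locations more than $r$ from $\partial A$ form $A_A$. In the smooth case the others form $A_{\partial A}$. For a polytope, put $x$ in $A_\varphi$ if $\varphi$ is the intersection of the facets whose hyperplanes pass within distance $r$ of $x$. As in Lemma \ref{l:cone}, $A_\varphi$ lies within distance $O(r)$ of $\varphi$. Therefore
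\begin{equation}\label{e:strata}
t\mu(A_\varphi)\leq t^{D(\varphi)/d+o(1)},\qquad\inf_{x\in A_\varphi}v(x,r)\geq(f_\varphi\rho_\varphi-o(1))r^d.
\end{equation}
Let $\Lambda_\varphi:=t\int_{A_\varphi}w\,d\mu$ and $\beta_t:=tr^d/\ell$. Then
\[
\Lambda_\varphi=t^{D(\varphi)/d-f_\varphi\rho_\varphi\beta_t+o(1)}.
\]
The upper bound here comes from \eqref{e:strata}. For the lower bound, integrate over locations within distance $r/\ell$ of a small fixed piece of the relative interior of $\varphi$ on which $f$ is nearly $f_\varphi$.

Since $\sum_\varphi\Lambda_\varphi=(\ln\ell)^2$, it follows that $\beta_t\to\beta$. Thus $\Lambda_\varphi\to0$ unless $\varphi$ attains the maximum in \eqref{e:beta}. If it does, then by \eqref{e:strata} the contribution of $A_\varphi$ to \eqref{e:crit}, with $\gamma=D(\varphi)/d$, tends to zero. This proves the first assertion.

For the uniform distribution on the cube, $\rho_\varphi=2^{D(\varphi)-d}\theta$, and the maximum is attained in dimensions $1$ and $2$. For $x\in A_\varphi$, the set $A\cap B(x,r)$ contains a sector of volume $\rho_\varphi r^d$ together with an adjacent slab. This gives $v(x,r)\geq\rho_\varphi r^d+cr^{d-1}\dist(x,\varphi)$, and so
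\[
\Lambda_\varphi\asymp t\ell^{k-1}(r/\ell)^{d-D(\varphi)}\exp(-t\rho_\varphi r^d).
\]
If $D(\varphi)=1$ and $D(\psi)=2$, it follows that $\Lambda_\varphi^2\asymp\ell^{k-d}\Lambda_\psi$. Both $\Lambda_\varphi$ and $\Lambda_\psi$ are at most $(\ln\ell)^2$. Hence $\Lambda_\varphi\to0$ if $k<d$, and $\Lambda_\psi\to0$ if $k>d$. So \eqref{e:crit} holds with $\gamma=2/d$ and $\gamma=1/d$ respectively.
\end{proof}

\section{Related questions}

We have not determined the precise frequency of the exceptional times. Proposition \ref{p:rec} suggests that the number of blocks up to time $n$ in which $M_{m,k}>L_{m,k}$ for some $m$ should be of order $\ln n$ when $d=2$, and of order $\ln\ln n$ when $d=3$. It would be interesting to find a limit law for these episodes.

Theorem \ref{t:rec}(ii) holds even when faces of different dimensions tie in \eqref{e:beta}, but we have evaluated $a_n$ in such a case only for the cube with $k\neq d$. When $k=d$ we expect a constant strictly between the two values in Theorem \ref{t:rec}(iii).

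\end{document}
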